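\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\lqh}{\ell_{\mathrm{qh}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quasihyperbolic Geodesics and Reflexivity]{Quasihyperbolic Geodesics, Reflexivity and a Nonconvex James Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space is reflexive if and only if each of its open half-spaces is geodesic in the quasihyperbolic metric. This confirms a conjecture of Rasila and Talponen, without their assumption of strict convexity. In a non-reflexive space geodesics fail to exist already at distances below $2+\eps$, and the constant $2$ is sharp. The proof rests on an extension of James's weak compactness theorem to nonconvex functions on the dual space. In addition, we relate the existence of short geodesics in arbitrary domains to Kalton's property (M). For example, short geodesics always exist in $\ell^p$, $1\le p<\infty$, but not in $L^p$, $1<p<\infty$, $p\neq 2$.
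\end{abstract}

\maketitle

\section{Introduction}

The \emph{quasihyperbolic metric} of a domain in $\R^n$ was introduced by Gehring and Palka \cite{GP}. Gehring and Osgood \cite{GO} proved that any two points of the domain are joined by a geodesic of this metric, and many of its applications start from this fact. For the regularity and the local geometry of geodesics in $\R^n$, see Martin \cite{Martin} and the recent work of Ikonen and Pandey \cite{IP}.

In Banach spaces the quasihyperbolic metric is the basis of V\"ais\"al\"a's theory of quasiconformal mappings \cite{V90,V99}. Here local compactness is lost, and geodesics may fail to exist even in a Hilbert space \cite[2.9]{V90}. V\"ais\"al\"a \cite{V05} showed that they do exist in every convex domain of a reflexive space. Rasila and Talponen \cite{RT} found half-spaces of $c_0$ which contain no geodesics at all. They conjectured that a strictly convex Banach space is reflexive if and only if all of its open half-spaces are geodesic. The converse of V\"ais\"al\"a's theorem was asked for again by Rasila, Talponen and Zhang \cite[Problem 4.2]{RTZ}.

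Our main geometric result, Theorem \ref{thm:main}, proves the conjecture for all Banach spaces and answers this question. More precisely, given $\eps>0$, every non-reflexive space has a half-space containing two points at quasihyperbolic distance less than $2+\eps$ which are not joined by a geodesic. The constant $2$ is best possible.

The statement resembles the theorem of James \cite{James}, by which a space is reflexive if every functional attains its norm. James's theorem has been extended to the minimization of $F(x)-f(x)$, where $F$ is a fixed function and $f$ is a variable functional; see \cite{OR,SR,DO} and the exposition \cite{MW}. In these results the problem is affine in $f$, so its value is a concave function of $f$. The quasihyperbolic length in the half-space $\{f>-1\}$ depends on $f$ nonlinearly, and this concavity is not available. Our second main result, Theorem \ref{thm:james}, shows that it is not needed. If a continuous, weak* lower semicontinuous function on the dual ball has a Fr\'echet subgradient in $\X$ at every interior point, and if its infimum on the sphere exceeds its value at the origin, then $\X$ is reflexive. The proof does not use James's theorem, and so it includes a short proof of that theorem, with no separability assumption. A nonconvex analogue of a different kind, for starlike bodies in $\X$, is known to be false \cite{AD}.

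Finally, we turn to arbitrary domains. All of them are geodesic only in finite dimensions, so the natural question is whether \emph{short} geodesics exist. Theorem \ref{thm:short} gives a sufficient condition and a necessary condition, both variants of Kalton's property (M) \cite{Kalton}. They are equivalent, for instance, in uniformly convex spaces with a $1$-unconditional basis, and they separate $\ell^p$ from $L^p$.

\subsection{Preliminaries}

All Banach spaces $\X$ are real and of dimension at least $2$. The closed unit ball and the unit sphere are denoted by $B_\X$ and $S_\X$. A \emph{domain} is a nonempty connected open set $\Omega\subsetneq\X$, and we write $d(z)=\dist(z,\partial\Omega)$. The \emph{quasihyperbolic length} of a rectifiable path $\gamma$ in $\Omega$ is
\[
\lqh(\gamma)=\int_\gamma\frac{\|dz\|}{d(z)},
\]
the integral being taken with respect to arc length. The \emph{quasihyperbolic distance} $k(x,y)$ is the infimum of $\lqh(\gamma)$ over the paths from $x$ to $y$. A path attaining it is a \emph{geodesic}, and $\Omega$ is \emph{geodesic} if any two of its points are joined by one. Since $d$ is $1$-Lipschitz, a path $\gamma$ starting at $x$ with $\lqh(\gamma)\le M$ satisfies
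\begin{equation}\label{eq:basic}
\mathrm{length}(\gamma)\le(e^M-1)\,d(x),\qquad e^{-M}\le \frac{d(z)}{d(x)}\le e^{M}\quad\text{for } z\in\gamma .
\end{equation}
A \emph{half-space} is a domain $\{z: f(z)>\lambda\}$ with $0\ne f\in\X^*$ and $\lambda\in\R$. In it, $d(z)=(f(z)-\lambda)/\|f\|$.

Let $\Phi$ be a real function defined near $f\in\X^*$. We call $x\in\X$ a \emph{subgradient} of $\Phi$ at $f$ if
\[
\Phi(f+h)\ge\Phi(f)+h(x)-o(\|h\|)\qquad\text{as } \|h\|\to0,\ h\in\X^* .
\]
It is essential that $x$ lies in $\X$ and not merely in $\X^{**}$.

We use Grothendieck's double limit criterion \cite{Groth}: if a bounded set $A\subset\X$ is not relatively weakly compact, then there are $x_j\in A$ and $g_n\in B_{\X^*}$ such that $\lim_n\lim_j g_n(x_j)$ and $\lim_j\lim_n g_n(x_j)$ exist and are different.

The space $\X$ has the \emph{Kadec--Klee property} if $x_n\to x$ weakly and $\|x_n\|\to\|x\|$ imply $\|x_n-x\|\to0$. Uniformly convex spaces are reflexive and have this property.

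\section{James's theorem without convexity}

\begin{theorem}\label{thm:james}
Let $\Phi\colon B_{\X^*}\to\R$ be norm continuous and weak* lower semicontinuous. Suppose that $\Phi$ has a subgradient in $\X$ at every $f$ with $\|f\|<1$.
\begin{enumerate}
\item[(i)] If $\inf\{\Phi(f):\|f\|=1\}>\Phi(0)$, then $\X$ is reflexive.
\item[(ii)] More generally, a bounded set $A\subset\X$ is relatively weakly compact provided that, for every $\delta>0$,
\[
\inf\{\Phi(f):\|f\|=1,\ \sup\nolimits_A f\ge\delta\}>\Phi(0).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If every functional attains its supremum on a bounded set $A$, then (ii) applies to $\Phi(f)=\sup_Af$. This is James's theorem. Norm continuity cannot be dropped, as is shown by the function which is $0$ at the origin and $1$ elsewhere.
\end{remark}

Before the proof we need an auxiliary fact. For a sequence $\mathbf g=(g_n)$ in $B_{\X^*}$, let $C_n(\mathbf g)$ be the norm closed convex hull of $\{g_m:m\ge n\}$, and let $K(\mathbf g)$ be the intersection of the weak* closures of the sets $C_n(\mathbf g)$. By weak* compactness $K(\mathbf g)\neq\emptyset$. We call $\mathbf h$ a \emph{block sequence} of $\mathbf g$ if $h_n\in C_n(\mathbf g)$ for all $n$. In that case $C_n(\mathbf h)\subset C_n(\mathbf g)$ and $K(\mathbf h)\subset K(\mathbf g)$. The following lemma is a variant of the selection argument in Pryce's proof of James's theorem \cite{Pryce}.

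\begin{lemma}\label{lm:stab}
Let $\varphi_1,\varphi_2,\ldots$ be weak* lower semicontinuous real functions on $K(\mathbf g)$. Then $\mathbf g$ has a block sequence $\mathbf h$ such that every $\varphi_j$ is constant on $K(\mathbf h)$.
\end{lemma}

\begin{proof}
Composing with $\arctan$, we may assume that the functions are bounded. First consider one function $\varphi$ and one $\eps>0$. Let $M$ be the supremum of $\varphi$ on $K(\mathbf g)$, and pick $w_0\in K(\mathbf g)$ with $\varphi(w_0)>M-\eps$. There is a weak* closed convex weak* neighborhood $U$ of $w_0$ such that $\varphi>M-\eps$ on $U\cap K(\mathbf g)$. Each $C_n(\mathbf g)$ meets $U$, so we may choose $h_n\in C_n(\mathbf g)\cap U$. Then $K(\mathbf h)\subset U\cap K(\mathbf g)$, and the oscillation of $\varphi$ on $K(\mathbf h)$ is at most $\eps$.

Apply this successively to all pairs $(\varphi_j,1/m)$. We obtain sequences $\mathbf g^{(1)},\mathbf g^{(2)},\ldots$, each a block sequence of the preceding one. The diagonal sequence $h_n=g_n^{(n)}$ is a block sequence of $\mathbf g$, and $K(\mathbf h)\subset K(\mathbf g^{(i)})$ for every $i$.
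\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:james}]
Part (i) is the case $A=B_\X$ of (ii). Assume that $A$ is as in (ii) but is not relatively weakly compact. Take $x_j\in A$ and $\mathbf g=(g_n)$ from the double limit criterion. After changing the sign of $\mathbf g$ and dropping finitely many terms, we have $\delta>0$ such that
\[
\lim_j g_n(x_j)\ge 2\delta+\lim_j\lim_m g_m(x_j)\quad\text{for all } n .
\]
Write $C_n=C_n(\mathbf g)$ and $K=K(\mathbf g)$. Every $w\in K$ satisfies $w(x_j)=\lim_mg_m(x_j)$. Hence $\sup_A(g-w)\ge2\delta$ for all $g\in C_1$ and $w\in K$. Since $A$ is bounded and $\|g-w\|\le2$, there are $\rho,\eps>0$ with
\begin{equation}\label{eq:gap}
\|g-w\|\ge\rho,\qquad \Phi\Big(\frac{g-w}{\|g-w\|}\Big)\ge\Phi(0)+\eps\qquad(g\in C_1,\ w\in K).
\end{equation}
These inequalities persist when $\mathbf g$ is replaced by a block sequence.

\smallskip
\noindent\emph{Step 1: removing the dependence on $w$.}
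Let $E$ be the norm closed linear span of $\mathbf g$; it is separable. Apply Lemma \ref{lm:stab} to the functions $w\mapsto\|u-tw\|$, where $(t,u)$ runs through a countable dense subset of $\R\times E$. By continuity, we may then assume that
\[
\nu(t,u)=\|u-tw\|,\qquad (t,u)\in\R\times E,
\]
does not depend on $w\in K$. A second application, with a countable dense subset of the closed set $D=\{\nu\le1\}$, allows us to assume that
\[
\psi(t,u)=\Phi(u-tw),\qquad (t,u)\in D,
\]
does not depend on $w\in K$ either. Both $\nu$ and $\psi$ are continuous.

\smallskip
\noindent\emph{Step 2: a sequence of maximal points.}
The sets
\[
Q_n=\{(t,tg):t\ge0,\ g\in C_n\}
\]
form a decreasing sequence of closed convex cones in $\R\times E$. Let $P=Q_1\cap D$. By \eqref{eq:gap} we have $t\le1/\rho$ on $P$. Put $a=\eps\rho/2$ and $\chi(t,u)=\psi(t,u)-at$. Again by \eqref{eq:gap},
\begin{equation}\label{eq:inside}
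p\in P,\quad \chi(p)<\Phi(0)+\eps/2\quad\Longrightarrow\quad\nu(p)<1 .
\end{equation}
In the manner of Bishop and Phelps \cite{BP}, define partial orders on $P$ by
\[
p\preceq_n q\quad\Longleftrightarrow\quad q-p\in Q_n\ \text{ and }\ \chi(q)\le\chi(p).
\]
We have $\|u\|\le t$ on $Q_1$, and $t$ is bounded on $P$. Therefore every chain, viewed as a net, is Cauchy, and its limit is an upper bound for it. By Zorn's lemma every point of $P$ lies below a $\preceq_n$-maximal point.

Let $p_0=0$. Suppose that $p_{n-1}\in P$ has been chosen with $\chi(p_{n-1})<\Phi(0)+\eps/4$. By \eqref{eq:inside} and continuity, for small $s>0$ the point $p'=p_{n-1}+s(1,g_n)$ lies in $P$ and satisfies $\chi(p')<\Phi(0)+\eps/4$. Let $p_n$ be a $\preceq_n$-maximal point above $p'$. Then $\chi(p_n)<\Phi(0)+\eps/4$ and $p_n-p_{n-1}\in Q_n\setminus\{0\}$.

As the first coordinates increase and are bounded, $p_n$ converges to a point $p=(t,u)\in P$. By \eqref{eq:inside}, $\nu(p)<1$. Moreover $p-p_n\in Q_n\setminus\{0\}$, so that
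\[
p-p_n=t_n(1,h_n),\qquad h_n\in C_n,\quad t_n>0,\quad t_n\to0 .
\]
The maximality of $p_n$ gives $\chi(p)>\chi(p_n)$.

\smallskip
\noindent\emph{Step 3: the choice of $w$.}
Let $w$ be a weak* cluster point of $(h_n)$. Then $w\in K$, so by Step 1 we may use this $w$ to evaluate $\nu$ and $\psi$. Put $f=u-tw$. Then $\|f\|<1$, and the inequality $\chi(p)>\chi(p_n)$ reads
\[
\Phi\big(f-t_n(h_n-w)\big)<\Phi(f)-at_n .
\]
If $x\in\X$ is a subgradient of $\Phi$ at $f$, it follows that $\liminf_n(h_n-w)(x)\ge a>0$. This is impossible, because $w(x)$ is a cluster point of $(h_n(x))$.
\end{proof}

\section{Existence of geodesics in convex domains}

\begin{theorem}\label{thm:main}
For a Banach space $\X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\X$ is reflexive.
\item[(ii)] Every convex domain in $\X$ is geodesic.
\item[(iii)] Every half-space in $\X$ is geodesic.
\item[(iv)] There is $c>2$ such that, in every half-space of $\X$, any two points with $k(x,y)<c$ are joined by a geodesic.
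\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is V\"ais\"al\"a's theorem \cite[Theorem 2.1]{V05}, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. We prove (iv)$\Rightarrow$(i) in a more precise form, in which the two points are prescribed. For $v\in S_\X$ put
\[
r(v)=\limsup_{h\to0}\frac{\|v+h\|+\|v-h\|-2}{\|h\|}\in[0,2].
\]

\begin{theorem}\label{thm:precise}
Let $\X$ be non-reflexive, $v\in S_\X$ and $R>r(v)$. Then there is a half-space containing $0$ and $v$ in which $k(0,v)<R$ and no geodesic joins $0$ to $v$.
\end{theorem}

\begin{proof}
The quotient $Z=\X/\R v$ is non-reflexive, and $Z^*=\{f\in\X^*:f(v)=0\}$. For $f\in Z^*$ define
\[
\ell_f(\gamma)=\int_\gamma\frac{\|dz\|}{1+f(z)},\qquad V(f)=\inf_\gamma\ell_f(\gamma),
\]
where $\gamma$ runs through the rectifiable paths from $0$ to $v$ on which $1+f>0$. The segment $[0,v]$ shows that $V(f)\le1$, and it attains $V(0)=1$. If $f\ne0$, then $\lqh=\|f\|\,\ell_f$ in the half-space $\{f>-1\}$. It therefore suffices to find $f\in Z^*$ with $\|f\|<R$ for which $V(f)$ is not attained.

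Suppose that there is no such $f$. We check that $\Phi(f)=-V(Rf)$ satisfies the assumptions of Theorem \ref{thm:james}(i) on $B_{Z^*}$. This will contradict the non-reflexivity of $Z$.

Let $\|f\|\le R$ and $\ell_f(\gamma)\le2$. By \eqref{eq:basic} we have $e^{-2R}\le1+f\le e^{2R}$ on $\gamma$, and so the length of $\gamma$ is at most $2e^{2R}$. Hence, if $h\in Z^*$ is small enough depending only on $R$, then $1+f+h>0$ on $\gamma$ and
\begin{equation}\label{eq:taylor}
\ell_{f+h}(\gamma)=\ell_f(\gamma)-h(m)+O(\|h\|^2),\qquad m=\int_\gamma\frac{z\,\|dz\|}{(1+f(z))^2}.
\end{equation}
Here $m$ is the integral of a continuous $\X$-valued function, so $m\in\X$. Both $\|m\|$ and the implied constant are bounded in terms of $R$. It follows that $V$ is Lipschitz on $RB_{Z^*}$. If $\gamma$ attains $V(f)$, then \eqref{eq:taylor} gives
\[
-V(f+h)\ge-V(f)+h(m)-O(\|h\|^2).
\]
Thus $\Phi$ has a subgradient in $Z$ at each point of the open unit ball.

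A bounded weak* convergent net $f_\alpha\to f$ converges uniformly on compact sets. Hence $\ell_{f_\alpha}(\gamma)\to\ell_f(\gamma)$ for each path $\gamma$ on which $1+f>0$, and $\limsup V(f_\alpha)\le V(f)$. So $\Phi$ is weak* lower semicontinuous.

It remains to show that $\sup\{V(f):\|f\|=R\}<1$. Choose $r(v)<r'<R'<R$, and then $\tau>0$ such that $\|v+\tau e\|+\|v-\tau e\|\le2+r'\tau$ for all $e\in B_\X$. Given $f\in Z^*$ with $\|f\|=R$, pick $e\in B_\X$ with $f(e)=R'$. For $0<\delta<1/2$ consider the polygonal line with vertices
\[
0,\qquad \delta v+\delta\tau e,\qquad (1-\delta)v+\delta\tau e,\qquad v .
\]
On it $f\ge0$, and on its middle segment $f=\delta\tau R'$. Therefore
\[
V(f)\le\delta(2+r'\tau)+\frac{1-2\delta}{1+\delta\tau R'}
=1-\delta\tau\Big(\frac{(1-2\delta)R'}{1+\delta\tau R'}-r'\Big).
\]
The right-hand side does not depend on $f$, and it is less than $1$ for small $\delta$.
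\end{proof}

Since $r(v)\le2$, this completes the proof of Theorem \ref{thm:main}. Note that $r(v)=0$ if the norm is Fr\'echet differentiable at $v$. Thus in a non-reflexive space whose norm has such a point, for instance one with separable dual, geodesics in half-spaces fail to exist at arbitrarily small distances.

\begin{corollary}
Any two points of any half-space of $\X$ are joined by exactly one geodesic if and only if $\X$ is reflexive and strictly convex.
\end{corollary}

\begin{proof}
Geodesics in convex domains of a strictly convex reflexive space are unique by \cite[Theorem 2.1]{RT}. In view of Theorem \ref{thm:main}, only the necessity of strict convexity remains. Suppose that $e_1\neq e_2$ are unit vectors and that $f(e_1)=f(e_2)=1=\|f\|$. In $\{f>-1\}$ the two polygonal lines $0,\,e_i,\,e_1+e_2$ have quasihyperbolic length $\log3$, which is minimal by \eqref{eq:basic}.
\end{proof}

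Next we show that condition (iv) of Theorem \ref{thm:main} cannot be weakened to $c=2$.

\begin{proposition}\label{prop:l1}
In every half-space of $\ell^1$, any two points at quasihyperbolic distance less than $2$ are joined by a geodesic.
\end{proposition}

\begin{proof}
After a translation and changes of signs, the points are $0$ and $y\neq0$ with all $y_i\ge0$. In the half-space, $d(z)=d(0)+\sum f_iz_i$ with $|f_i|\le1$; we extend $d$ to $\ell^1$ by this formula. Put $S=\|y\|$. Order the indices linearly by decreasing $f_i$, breaking ties arbitrarily, and let $J_i$ be the interval of length $y_i$ with left endpoint $\sum_{j\prec i}y_j$. These intervals do not overlap, and they cover almost all of $[0,S]$. The formula $\sigma_i(s)=|J_i\cap[0,s]|$ defines a path $\sigma\colon[0,S]\to\ell^1$ from $0$ to $y$, parametrized by arc length. The function $\eta=d\circ\sigma$ has derivative $f_i$ on $J_i$. Hence it is concave, and therefore positive. We shall show that
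\begin{equation}\label{eq:l1}
k(0,y)\ge\min\{\lqh(\sigma),2\}.
\end{equation}
If $k(0,y)<2$, this means that $\sigma$ is a geodesic.

Let $Q=\{z:0\le z_i\le y_i\text{ for all }i\}$. Since $\sigma$ fills the coordinates with the largest $f_i$ first, $d(z)\le\eta(\|z\|)$ for $z\in Q$. Let $\pi$ be the coordinatewise nearest point map onto $Q$, and set $s(z)=\|\pi z\|$, $\mu(z)=\|z-\pi z\|$. Then
\begin{equation}\label{eq:smu}
|s(z)-s(z')|+|\mu(z)-\mu(z')|\le\|z-z'\|,\qquad d(z)\le\eta(s(z))+\mu(z).
\end{equation}
Choose $m\ge0$ with $\int_0^S(\eta+m)^{-1}ds=\min\{\lqh(\sigma),2\}$, and let $w(s,\mu)=(\eta(s)+m+\mu)^{-1}$ for $\mu\ge0$. Fix $\mu$ and use the variable $t=\int_0^sw$, which ranges over an interval of length at most $2$. The derivative of $\log w$ with respect to $t$ is $-\eta'(s)$, so $w$ is a convex function of $t$. Writing $I(s,\mu)=\int_0^sw^2\,ds=\int_0^t w\,dt$, we get from the trapezoid inequality
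\[
|I(s,\mu)-I(s',\mu)|\le w(s,\mu)+w(s',\mu).
\]
Consequently the continuous function $c(\mu)=\max_s\big(I(s,\mu)-w(s,\mu)\big)$ satisfies $|c-I|\le w$. The $C^1$ function
\[
\phi(s,\mu)=\int_0^sw(s',\mu)\,ds'+\int_0^\mu c(\mu')\,d\mu'
\]
thus has $\partial_s\phi=w$ and $|\partial_\mu\phi|\le w$. By \eqref{eq:smu}, the increment of $\phi(s(z),\mu(z))$ along any path in the half-space is at most its quasihyperbolic length. Hence $k(0,y)\ge\phi(S,0)-\phi(0,0)$, which is \eqref{eq:l1}.
\end{proof}

\section{Existence of geodesics in general domains}

In a nonconvex domain $d$ need not be weakly upper semicontinuous. A path may then move away from the boundary in a direction which disappears in the weak limit, at the price of becoming longer. The following two conditions, where $0<c\le1$, compare this gain with this price. Both are required to hold for all $a,b\in S_\X$ and all weakly null sequences $(u_n)$:
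\begin{align}
\limsup_n\|a+cu_n\|&\le\limsup_n\|b+u_n\|,\label{eq:M}\\
\limsup_n\|a+cu_n\|&\le\limsup_n\,\max\{\|b+u_n\|,\|b-u_n\|\}.\label{eq:Msym}
\end{align}
For $c=1$, condition \eqref{eq:M} is Kalton's property (M) \cite{Kalton}. Weighted versions of this kind occur in the study of ideals of compact operators \cite{CNO}. We say that $\X$ \emph{has short geodesics} if there is $c_0>0$ such that, in every domain of $\X$, any two points with $k(x,y)<c_0$ are joined by a geodesic.

\begin{theorem}\label{thm:short}
\begin{enumerate}
\item[(i)] If $\X$ is reflexive and satisfies \eqref{eq:M}, then $\X$ has short geodesics, with $c_0=c/4$. The same is true if $\X$ is the dual of a separable space and \eqref{eq:M} holds for weak* null sequences.
\item[(ii)] If $\X$ is reflexive, has the Kadec--Klee property and has short geodesics, then \eqref{eq:Msym} holds for some $c>0$.
\end{enumerate}
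\end{theorem}

\begin{corollary}
The spaces $\ell^p$, $1\le p<\infty$, have short geodesics, with $c_0=1/4$. The spaces $L^p[0,1]$, $1<p<\infty$, $p\ne2$, do not have short geodesics. A uniformly convex space with a $1$-unconditional basis has short geodesics if and only if it satisfies \eqref{eq:M} for some $c>0$.
\end{corollary}

\begin{proof}
In $\ell^p$ we have $\limsup\|a+u_n\|^p=\|a\|^p+\limsup\|u_n\|^p$ for bounded coordinatewise null sequences. In $L^p$ let $z_1,z_2$ be the normalized indicators of the two halves of $[0,1]$, and let $u_n=tr_nz_1$, where $r_n$, $n\ge2$, are the Rademacher functions. Then
\[
\|z_1\pm u_n\|^p=1+\tfrac12p(p-1)t^2+o(t^2),\qquad\|z_2\pm u_n\|^p=1+t^p,
\]
and letting $t\to0$ we see that \eqref{eq:Msym} fails for every $c$. Finally, if there is a $1$-unconditional basis, then $\|b+u_n\|-\|b-u_n\|\to0$ for weakly null $(u_n)$, so \eqref{eq:M} and \eqref{eq:Msym} coincide.
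\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}(i)]
In the dual case, read weak* for weak throughout. Let $0<L=k(x,y)<c/4$. By scaling we may assume that $d(x)=1$. Take paths $\gamma_n$ from $x$ to $y$ with $c/4>\lqh(\gamma_n)\to L$. By \eqref{eq:basic} their lengths are less than $0.3c$, and we may assume that these converge to some $S>0$. Parametrize each $\gamma_n$ on $[0,S]$ with constant speed. Passing to a subsequence, we may assume that $\gamma_n(s)\to\gamma(s)$ weakly for every $s$, and that $d\circ\gamma_n$ converges uniformly to a function $D$. The path $\gamma$ is $1$-Lipschitz and joins $x$ to $y$. Both $D$ and $d\circ\gamma$ take values in $[0.7,1.3]$, and $L=\int_0^Sds/D(s)$.

For $r\ge0$ and a weakly null sequence $u=(u_n)$ put
\[
N(r,u)=\sup_{a\in S_\X}\limsup_n\|ra+u_n\| .
\]
The function $N$ is subadditive and positively homogeneous in the pair $(r,u)$, it is $1$-Lipschitz in $r$, and $N(r,0)=r$. By \eqref{eq:M}, $N(\|z\|,cu)\le\limsup_n\|z+u_n\|$ for every $z\in\X$. Let $u(s)$ be the sequence $(\gamma_n(s)-\gamma(s))_n$. For $s<s'$ we obtain
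\[
N\big(\|\gamma(s')-\gamma(s)\|,\,c(u(s')-u(s))\big)\le\limsup_n\|\gamma_n(s')-\gamma_n(s)\|\le s'-s .
\]
Let $\lambda(s)$ be the length of $\gamma|_{[0,s]}$. Summing over partitions of $[0,s]$ and using $u(0)=0$, we get $N(\lambda(s),cu(s))\le s$. Put $\Delta=S-\lambda(S)$, so that $s-\lambda(s)\le\Delta$. For $r\ge S/c$ it follows that
\[
N(r,u(s))\le\frac1cN(\lambda(s),cu(s))+r-\frac{\lambda(s)}c\le r+\frac\Delta c .
\]
If $z\in\partial\Omega$, then $r=\|\gamma(s)-z\|\ge0.7>S/c$, and hence
\[
D(s)\le\limsup_n\|\gamma_n(s)-z\|\le N(r,u(s))\le\|\gamma(s)-z\|+\Delta/c .
\]
Thus $D\le d\circ\gamma+\Delta/c$. We conclude that
\[
\lqh(\gamma)-L=\int_0^S\Big(\frac1{d\circ\gamma}-\frac1D\Big)ds-\int_0^S\frac{1-\lambda'}{d\circ\gamma}\,ds
\le\frac{S\Delta}{0.49\,c}-\frac{\Delta}{1.3}\le0 ,
\]
so $\gamma$ is a geodesic.
\end{proof}

For the converse we need a way to produce domains without geodesics. Fix distinct points $x,y\in\X$. Suppose that for each $\theta\in[0,1]^\N$ we are given a nonempty closed set $F_\theta\subset\X\setminus\{x,y\}$, which decreases as the coordinates of $\theta$ increase. Let $d_\theta=\dist(\cdot,F_\theta)$. Let $T(\theta)\in(0,\infty]$ be the infimum of $\int_\gamma\|dz\|/d_\theta(z)$ over the paths from $x$ to $y$ which avoid $F_\theta$. If finite, this is $k(x,y)$ in a component of $\X\setminus F_\theta$. Write $\theta^N=(\theta_1,\ldots,\theta_N,0,0,\ldots)$.

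\begin{lemma}\label{lm:exh}
Assume the following.
\begin{enumerate}
\item[(a)] The function $d_\theta$ depends continuously on each single $\theta_n$, uniformly on bounded subsets of $\X$.
\item[(b)] There is $T^*<T(0)$ such that $T(\theta)\le T^*$ whenever some $\theta_n=1$.
\item[(c)] For every $\theta$ and every compact set, $d_\theta=d_{\theta^N}$ on this set for some $N$.
\end{enumerate}
Then there is $\theta$ such that $T(\theta)<T(0)$ and $T(\theta)$ is not attained.
\end{lemma}

\begin{proof}
The function $T$ is nonincreasing. By (a) and \eqref{eq:basic} it is continuous in each $\theta_n$, with values in $(0,\infty]$. By (b) and the intermediate value theorem, we can choose $\theta_1,\theta_2,\ldots$ successively so that $T^*<T(\theta^N)<T(\theta^{N-1})$ for all $N\ge1$. If a path attained $T(\theta)$, then (c) would give an $N$ with $T(\theta^N)\le T(\theta)\le T(\theta^{N+1})$, a contradiction.
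\end{proof}

As a first application, we see that the restriction to short geodesics cannot be avoided.

\begin{proposition}
Every domain in $\X$ is geodesic if and only if $\dim\X<\infty$.
\end{proposition}

\begin{proof}
In finite dimensions this follows from \eqref{eq:basic} and the Arzel\`a--Ascoli theorem. Otherwise take $f\in S_{\X^*}$ and a bounded sequence $(z_n)$ in $\ker f$ with mutual distances at least $10$. Let $F_\theta$ be the union of $\{|f|\ge1\}$ and
\[
\{z\in\ker f:\|z-z_n\|\ge\theta_n\text{ for all }n\}.
\]
Choose $x\in B_\X$ with $f(x)=1/2$, and let $y=-x$. Then $T(0)=\infty$. Changing $\theta_n$ by $\eps$ moves $F_\theta$ by at most $\eps$ in the Hausdorff distance, which gives (a). If $\theta_n=1$, then $d_\theta\ge1/3$ on the polygonal line $x,\ z_n+x,\ z_n-x,\ -x$, which gives (b). Since $d_\theta\le1$, the value $d_\theta(z)$ depends on $\theta_n$ only if $\|z-z_n\|<3$, which gives (c).
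\end{proof}

For a sequence $u=(u_n)$ we write $m_n(z,u)=\frac12(\|z+u_n\|+\|z-u_n\|)$. We say that $g\in B_{\X^*}$ \emph{norms} $z$ if $g(z)=\|z\|$.

\begin{lemma}\label{lm:key}
Let $\X$ be as in Theorem \ref{thm:short}(ii), let $0<L<\min\{c_0,1\}$ and $c=L/24$. Let $u$ be weakly null with $\|u_n\|\le3$, and let $a_n,a,b\in S_\X$ with $a_n\to a$. Suppose that $g_n^\pm$ norms $a_n\pm cu_n$, that $g_n^\pm\to g^\pm$ weakly, and that $(g^++g^-)(b)=0$. Then
\[
\limsup_n m_n(a,cu)\le\limsup_n m_n(b,u).
\]
\end{lemma}

\begin{proof}
Otherwise we may pass to a subsequence such that
\[
m_n(a,cu)\to1+\alpha>\limsup_nm_n(b,u),\qquad \pm c\,g_n^\pm(u_n)\to\beta^\pm .
\]
Here $0<\alpha\le3c<1$ and $|\beta^\pm|\le3c$. Put $g=\frac12(g^++g^-)$ and $\beta=\frac12(\beta^++\beta^-)$. Then $g(a)+\beta=1+\alpha$, so $g\ne0$ and $\|g\|+\beta\ge1+\alpha$. After passing to a further subsequence, $g_n^\pm(u_j)\to0$ as $n,j\to\infty$ with $n\ne j$. Define
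\[
w_n=c(u_{2n}-u_{2n+1}),\qquad p_n^\pm=\tfrac12(g_{2n}^\pm+g_{2n+1}^\mp),\qquad v_n^\pm=p_n^\pm-g .
\]
Then $\|p_n^\pm\|\le1$ and $\pm p_n^\pm(w_n)\to\beta$. The functionals $v_n^\pm$ are weakly null and have norm at most $2$. Choose $a_0\in S_\X$ with $g(a_0)=\|g\|$. Dropping finitely many terms, we may assume that $|v_n^\pm(a_0)|\le\alpha/4$ for all $n$. The sets
\[
A_\theta=\{q\in\X:\ g(q)\ge\|g\|,\ \ \theta_nv_n^\pm(q)\ge-\alpha/2\ \text{ for all $n$ and both signs}\}
\]
are closed and convex, and they contain $a_0$. We apply Lemma \ref{lm:exh} with $F_\theta=A_\theta\cup(-A_\theta)$ to the points $0$ and $Lb$. Note that $d_\theta(z)\ge1-|g(z)|/\|g\|$. For $\theta=0$ the domain is the slab $\{|g|<\|g\|\}$, and $g(b)=0$, so $T(0)=L$. The lemma will thus contradict the assumption that $\X$ has short geodesics.

\emph{Condition} (a). Points of a bounded set have their nearest points in $\pm A_\theta$ in a ball $rB_\X$, with $r$ independent of $\theta$. Let $q\in A_\theta\cap rB_\X$, and let $\theta'$ be obtained by changing one $\theta_n$ by at most $\eps$. If $s=8\eps r/\alpha\le1$, then $(1-s)q+sa_0\in A_{\theta'}$. This gives (a).

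\emph{Condition} (b). Let $\theta_n=1$, and consider the polygonal line with vertices
\[
0,\qquad \tfrac14Lb+w_n,\qquad\tfrac34Lb+w_n,\qquad Lb .
\]
Below, $o(1)$ refers to $n\to\infty$ and is uniform in the other coordinates of $\theta$. On the whole line $d_\theta\ge1-o(1)$. If $z$ lies on the middle segment and $q\in A_\theta$, then
\[
\|q\pm z\|\ge p_n^\pm(q\pm z)\ge\|g\|-\alpha/2+\beta-o(1)\ge1+\alpha/2-o(1).
\]
So the middle segment has quasihyperbolic length at most $\frac L2(1-\frac\alpha3)+o(1)$. Since
\[
b\pm\tfrac4Lw_n=\tfrac23b+\tfrac16(b\pm u_{2n})+\tfrac16(b\mp u_{2n+1}),
\]
the other two segments have total length at most
\[
\tfrac L4\big(\tfrac43+\tfrac13m_{2n}(b,u)+\tfrac13m_{2n+1}(b,u)\big).
\]
The upper limit of this is strictly less than $\frac L2(1+\frac\alpha3)$. Hence (b) holds after dropping finitely many further terms.

\emph{Condition} (c). Let $\Sigma$ be a compact set, which we may assume symmetric. Let $Y$ be the set of all nearest points in $A_\theta$ to points of $\Sigma$. Nearest points exist by reflexivity, and we claim that $Y$ is norm compact. Indeed, let $q_j$ be nearest to $z_j\in\Sigma$. Along a subsequence, $z_j\to z$ in norm and $q_j\to q\in A_\theta$ weakly. Then $\|z_j-q_j\|\to\dist(z,A_\theta)=\|z-q\|$, and the Kadec--Klee property gives $q_j\to q$ in norm.

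Consequently there is $N$ such that $|v_n^\pm|\le\alpha/4$ on $Y$ for all $n>N$. Then $A_\theta$ and $A_{\theta^N}$ coincide in the $\alpha/8$-neighborhood of $Y$. A nearest point to $z\in\Sigma$ in $A_\theta$ is therefore a local minimizer of $\|z-\cdot\|$ on $A_{\theta^N}$. By convexity it is a global one, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}(ii)]
We may assume that $\dim\X=\infty$. With $c$ as in Lemma \ref{lm:key}, we prove \eqref{eq:Msym} with the constant $c^2/2$. Let $a,b$ and $u$ be given, and pass to a subsequence along which $\|a+\frac12c^2u_n\|$ tends to its upper limit. If $\|u_n\|\ge3$, then $\|a+\frac12c^2u_n\|\le\|u_n\|-1\le\|b+u_n\|$. So we may assume that $\|u_n\|\le3$ for all $n$.

The idea is to compare $a$ with $b$ through an intermediate unit vector $e$. Choose $g_n^\pm$ norming $a\pm c^2u_n$, and pass to a subsequence so that $g_n^\pm\to g^\pm$ weakly. Let $E$ be a two-dimensional subspace of $\ker(g^++g^-)$. Fix $n$. For $e\in S_E$, the convex function $s\mapsto m_n(e+sb,cu)$ attains its minimum on a compact interval $I(e)$, and $I(-e)=-I(e)$. The set of those $e$ for which $I(e)$ meets $[0,\infty)$ is closed, and together with its negative it covers the connected set $S_E$. These two sets therefore meet, which gives $e_n\in S_E$ with $0\in I(e_n)$.

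This means that in $\X\oplus_1\X$ the norm of $(e_n+cu_n,e_n-cu_n)$ equals its distance from the line $\R(b,b)$. By the Hahn--Banach theorem there are $h_n^\pm$ norming $e_n\pm cu_n$ such that $(h_n^++h_n^-)(b)=0$. Pass to a subsequence so that $e_n\to e\in S_E$ and the $h_n^\pm$ converge weakly. Apply Lemma \ref{lm:key} first to the sequence $cu$ and the vectors $a,e$, and then to the sequence $u$ and the vectors $e,b$. We obtain
\[
\limsup_nm_n(a,c^2u)\le\limsup_nm_n(e,cu)\le\limsup_nm_n(b,u).
\]
Finally, $\liminf_n\|a-c^2u_n\|\ge1$, and so
\[
\|a+\tfrac12c^2u_n\|\le\tfrac12\big(1+\|a+c^2u_n\|\big)\le m_n(a,c^2u)+o(1). \qedhere
\]
\end{proof}

For a general norm there remains a gap between the sufficient condition \eqref{eq:M} and the necessary condition \eqref{eq:Msym}. We do not know whether either of them characterizes the uniformly convex spaces which have short geodesics.

\end{document}
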